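\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title{A short proof of Frankl's theorem on\\ non-trivial cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl determined the maximum of $|\cF|+|\cG|$ over non-trivial cross-intersecting families $\cF\subset\binom{[n]}k$, $\cG\subset\binom{[n]}\ell$. We give a short, self-contained proof for all parameters, including uniqueness of the extremal pair. Splitting both families along one member of $\cG$ reduces the theorem to finding a single suitable point. This is immediate for $k>\ell$, and takes a brief extremal argument for $k=\ell$.
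\end{abstract}

\section{Introduction}

Two families of sets are \emph{cross-intersecting} if every member of one meets every member of the other. A non-empty family is \emph{trivial} if some point lies in all its members, and \emph{non-trivial} otherwise.

\begin{theorem}[Frankl {\cite[Theorems 1.4 and 4.1]{F}}]
Let $k\ge\ell\ge2$ and $n>k+\ell$. If $\cF\subset\binom{[n]}k$ and $\cG\subset\binom{[n]}\ell$ are non-trivial and cross-intersecting, then
\begin{equation}\label{main}
|\cF|+|\cG|\le\binom nk-2\binom{n-\ell}k+\binom{n-2\ell}k+2 .
\end{equation}
For $k\ge3$, equality holds only if $\cG$ consists of two disjoint sets and $\cF$ consists of all $k$-sets meeting both (up to interchanging $\cF$ and $\cG$ when $k=\ell$).
\end{theorem}

The pair just described is non-trivial and, by inclusion--exclusion, attains \eqref{main} for every $k\ge2$. A non-trivial family with two members consists of two disjoint sets. Hence the theorem is clear when $|\cG|=2$, and for uniqueness it suffices to show that equality forces $|\cG|=2$, up to the interchange.

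\paragraph{Previous work.}
For families that are only assumed non-empty, the maximum was found by Hilton and Milner \cite{HM} for $k=\ell$ and by Frankl and Tokushige \cite{FT} in general. Frankl and Wang \cite[Proposition 1.8]{FW} deduced from the theorem that for $k>\ell$ the family $\cF$ need only be non-empty. Zhang \cite{Z} recently solved the analogous problem for three or more $k$-uniform families.

Both of these later papers quote the theorem from \cite{F}, and the proof there is the only one I know of. It has four parts:
\begin{itemize}
\item an exact solution for shifted families, by averaging over chains and solving a linear program;
\item a comparison of that answer with \eqref{main};
\item the equality case of the Frankl--Tokushige inequality;
\item a long structural analysis of pairs that cannot be shifted further without becoming trivial.
\end{itemize}

\paragraph{What is new.}
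The contribution of this note is a proof that needs none of these four parts. It quotes no theorem, and its only computation is Pascal's rule. Even the Frankl--Tokushige inequality is obtained within the induction (Lemma~\ref{nonempty}). There are two new steps. Lemma~\ref{good} writes \eqref{main} as a sum of $\ell$ inequalities and shows that all but the first hold automatically. For $k>\ell$ the first is immediate too. For $k=\ell$, Lemma~\ref{cover} supplies it by finding a two-point cover.

Some of the tools have precedents. The splitting in Section~2 is familiar for lexicographic families (see the proof of \cite[Theorem 4.2]{Z}) and is related to the method of Kupavskii and Zakharov \cite{KZ}. Here it is applied to arbitrary families. Exploiting a shift that destroys non-triviality is an idea from \cite{FF,F}. Taking the union and intersection of an optimal pair with a permuted copy is a classical device, used for cross-intersecting families by Wang and Zhang \cite{WZ}.

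\paragraph{Notation.}
We write $[i,j]=\{i,\dots,j\}$, $\cF(x)=\{F\setminus\{x\}:x\in F\in\cF\}$, $\cF(\bar x)=\{F\in\cF:x\notin F\}$, and $\cF(x,\bar y)=\{F\in\cF(x):y\notin F\}$.

\medskip
The proof is by induction on $k$. \emph{From now on, fix $n,k,\ell$ as in the theorem and assume the theorem for all smaller values of $k$.} For $k=2$ this assumption is vacuous.

\section{Splitting along one member}

Let $\cA\subset\binom{[m]}a$ and $\cB\subset\binom{[m]}b$ be cross-intersecting, where $a\ge b\ge1$ and $m\ge a+b$. For a uniformly random pair $(A,B)$ of disjoint sets of sizes $a$ and $b$, the events $A\in\cA$ and $B\in\cB$ exclude each other. So $|\cA|/\binom ma+|\cB|/\binom mb\le1$. As $\binom mb\le\binom ma$, we get the standard bound
\begin{equation}\label{basic}
|\cA|+|\cB|\le\binom ma .
\end{equation}

Now suppose that $[b]\in\cB$. Classify the members of $\cA$ by the first point of $[b]$ that they \emph{contain}, and the members of $\cB\setminus\{[b]\}$ by the first point of $[b]$ that they \emph{avoid}. That is, for $1\le i\le b$ put
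\[
\cA_i=\{A\setminus[i]:A\in\cA,\ A\cap[i]=\{i\}\},\qquad
\cB_i=\{B\setminus[i]:B\in\cB,\ B\cap[i]=[i-1]\}.
\]
These are families of $(a-1)$-subsets and $(b-i+1)$-subsets of $[i+1,m]$. They are cross-intersecting, because $\{i\}$ and $[i-1]$ are disjoint. Moreover,
\begin{equation}\label{split}
|\cA|+|\cB|=1+\sum_{i=1}^b\bigl(|\cA_i|+|\cB_i|\bigr).
\end{equation}
The same classification of all $a$-sets meeting $[b]$ gives
\begin{equation}\label{sum}
\sum_{i=1}^b\binom{m-i}{a-1}=\binom ma-\binom{m-b}a .
\end{equation}

\begin{lemma}[\cite{HM,FT}]\label{nonempty}
Let $k>a\ge b\ge1$ and $m>a+b$. Let $\cA\subset\binom{[m]}a$ and $\cB\subset\binom{[m]}b$ be cross-intersecting with $\cB\ne\emptyset$. If $a=b$, assume also $\cA\ne\emptyset$. Then
\[
|\cA|+|\cB|\le\binom ma-\binom{m-b}a+1 .
\]
\end{lemma}

\begin{proof}
If $a=b$ and both families are non-trivial, then $a\ge2$. The induction hypothesis gives the claim in this case, because $\binom{m-a}a-\binom{m-2a}a\ge1$.

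Otherwise we may assume by symmetry that $[b]\in\cB$ and that, if $a=b$, all members of $\cB$ contain $1$. Then $|\cA_i|+|\cB_i|\le\binom{m-i}{a-1}$ for every $i$. Indeed, this is \eqref{basic} if $a-1\ge b-i+1$. The only other case is $a=b$, $i=1$, and there $\cB_1=\emptyset$. Now apply \eqref{split} and \eqref{sum}.
\end{proof}

Let $\cF,\cG$ be as in the theorem. For $1\le i\le\ell$ put
\[
c_i=\binom{n-i}{k-1}-\binom{n-\ell-i}{k-1}.
\]
This is the number of $(k-1)$-subsets of $[i+1,n]$ that meet a given $\ell$-subset of $[i+1,n]$. By \eqref{sum}, the right side of \eqref{main} equals $c_1+\dots+c_\ell+2$. Call a point $x\in\bigcup\cG$ \emph{good} if
\[
|\cF(x)|+|\cG(\bar x)|\le c_1+1 .
\]

\begin{lemma}\label{good}
If there is a good point $x$, then \eqref{main} holds. If moreover $k\ge3$ and equality holds in \eqref{main}, then
\begin{itemize}
\item[\rm(a)] exactly one member of $\cG$ contains $x$;
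\item[\rm(b)] some point of $(\bigcup\cF)\cap(\bigcup\cG)$ is avoided by exactly one member of $\cG$.
\end{itemize}
\end{lemma}

\begin{proof}
Relabel so that $x=1$ and $[\ell]\in\cG$. If $k=\ell$, take $F\in\cF$ avoiding $1$. It meets $[\ell]$, so we may also arrange that $2\in F$. Split $\cF,\cG$ along $[\ell]$ and put $s_i=|\cF_i|+|\cG_i|$. Note that $\cF_2\ne\emptyset$ if $k=\ell$.

As $x$ is good, $s_1\le c_1+1$. By \eqref{split}, it suffices to show that $s_i\le c_i$ for $2\le i\le\ell$.

\emph{Suppose $\cG_i=\emptyset$.} Take $H\in\cG$ avoiding $i$. Every member of $\cF_i$ meets $H\setminus[i]$, which has at most $\ell$ points. Hence $s_i\le c_i$.

\emph{Suppose $\cG_i\ne\emptyset$.} We have $k-1\ge\ell-i+1$, with equality only when $k=\ell$ and $i=2$, in which case $\cF_i\neq\emptyset$. So Lemma~\ref{nonempty} gives $s_i\le\binom{n-i}{k-1}-\binom{n-\ell-1}{k-1}+1$. Since $i\ge2$ and $n-\ell-2\ge k-1$,
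\begin{equation}\label{slack}
c_i-s_i\ \ge\ \binom{n-\ell-1}{k-1}-\binom{n-\ell-2}{k-1}-1\ =\ \binom{n-\ell-2}{k-2}-1\ \ge\ k-2 .
\end{equation}
This proves \eqref{main}.

Now let $k\ge3$ and assume equality. Then $s_i=c_i$ for all $i\ge2$, so \eqref{slack} forces $\cG_2=\dots=\cG_\ell=\emptyset$. This is (a).

For (b) we use the point $2$, which lies in both unions because $|\cF_2|=c_2>0$. Let $H\in\cG$ avoid $2$. By (a), $H\subset[3,n]$, so $\cF_2$ consists of all $c_2$ of the $(k-1)$-subsets of $[3,n]$ that meet $H$. As $n-2-\ell\ge k-1$, the union of the remaining $(k-1)$-subsets is $[3,n]\setminus H$. Thus $\cF_2$ determines $H$.
\end{proof}

\begin{proof}[Proof of the theorem for $k>\ell$]
Every point $x$ of the non-empty set $(\bigcup\cF)\cap(\bigcup\cG)$ is good, by Lemma~\ref{nonempty} applied to the non-empty families $\cF(x)$ and $\cG(\bar x)$. So \eqref{main} holds. In case of equality, the point given by Lemma~\ref{good}(b) is itself good. It is avoided by exactly one member of $\cG$ and, by (a), lies in exactly one. Hence $|\cG|=2$.
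\end{proof}

\section{Equal uniformities}

Let $k=\ell$. The theorem is clear if either family has two members. So call $(\cF,\cG)$ \emph{admissible} if $\cF,\cG\subset\binom{[n]}k$ are non-trivial, cross-intersecting, and have at least three members each. Call an admissible pair \emph{optimal} if it maximizes $|\cF|+|\cG|$ among admissible pairs.

For a transposition $\sigma=(x\ y)$ and cross-intersecting $\cF,\cG$, both of the pairs
\begin{equation}\label{uncross}
(\cF\cup\sigma\cF,\ \cG\cap\sigma\cG),\qquad(\cF\cap\sigma\cF,\ \cG\cup\sigma\cG)
\end{equation}
are plainly cross-intersecting.

For $x<y$, the usual \emph{shift} $S_{xy}\cH$ of a family $\cH$ \cite{EKR} replaces $H\in\cH$ by $\sigma H$ whenever $x\notin H$, $y\in H$ and $\sigma H\notin\cH$. It preserves the size of $\cH$. All members of $S_{xy}\cH$ lie in $\cH\cup\sigma\cH$, and those avoiding $x$ lie in $\cH\cap\sigma\cH$. Two disjoint sets cannot both contain $x$, so \eqref{uncross} shows that $S_{xy}\cF$ and $S_{xy}\cG$ are cross-intersecting.

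\begin{lemma}\label{cover}
There are an optimal pair $(\cF,\cG)$ and points $x\neq y$ such that every member of $\cG$ meets $\{x,y\}$, and both $\cF(x,\bar y)$ and $\cF(y,\bar x)$ are non-empty.
\end{lemma}

\begin{proof}
Choose an optimal pair with $|\cG|$ minimal and, subject to this, with the sum of all elements of all members of both families minimal. It suffices to prove the conclusion for $(\cF,\cG)$ or for $(\cG,\cF)$.

\emph{Case 1: some shift $S_{xy}$ with $x<y$ changes the pair.} By our choice, the shift makes one of the families trivial. Interchanging names if necessary, let this be $\cG$. Only the degree of $x$ can increase, so all members of $S_{xy}\cG$ contain $x$. Thus every $G\in\cG$ avoiding $x$ contains $y$ and has $\sigma G\notin\cG$, where $\sigma=(x\ y)$. Consequently $\{x,y\}$ meets every member of $\cG$, and $\sigma G\notin\cG$ whenever $G\in\cG$ contains exactly one of $x,y$.

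Take $G\in\cG$ avoiding $y$. Then $x\in G$ and $\sigma G\notin\cG$. By optimality $\sigma G$ cannot be added to $\cG$, so some $F\in\cF$ is disjoint from $\sigma G$. Since $F$ meets $G$, it contains $x$ and avoids $y$. So $\cF(x,\bar y)\ne\emptyset$, and likewise $\cF(y,\bar x)\ne\emptyset$.

\emph{Case 2: no shift changes the pair.} Then each family is closed under replacing an element of a member by a smaller non-element. So if it has a member avoiding $[j]$, it contains $\binom{[k+j]}k$. By non-triviality both families contain $\binom{[k+1]}k$, and in particular the sets $[k+1]\setminus\{2\}$ and $[k+1]\setminus\{1\}$. Hence we are done if $\{1,2\}$ meets all members of one of the families.

Otherwise both families contain $\binom Kk$, where $K=[k+2]$. As $\cF\ne\emptyset$, we have $\cG\ne\binom{[n]}k$, so some transposition $\sigma$ has $\sigma\cG\ne\cG$. All four families in \eqref{uncross} contain $\binom{K\cap\sigma K}k$, and $|K\cap\sigma K|\ge k+1$. So both pairs in \eqref{uncross} are admissible. Their total sizes add up to $2(|\cF|+|\cG|)$, so both are optimal. But $|\cG\cap\sigma\cG|<|\cG|$, contradicting our choice.
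\end{proof}

\begin{proof}[Proof of the theorem for $k=\ell$]
Take $\cF,\cG,x,y$ from Lemma~\ref{cover}. Then $|\cG(y,\bar x)|=|\cG(\bar x)|>0$. So $\cF(x,\bar y)$ and $\cG(y,\bar x)$ are non-empty cross-intersecting families of $(k-1)$-sets on $n-2$ points. At most $\binom{n-2}{k-2}$ members of $\cF$ contain both $x$ and $y$. Therefore Lemma~\ref{nonempty} gives
\[
|\cF(x)|+|\cG(\bar x)|\le\binom{n-2}{k-2}+\binom{n-2}{k-1}-\binom{n-k-1}{k-1}+1=c_1+1 .
\]
The same holds with $x$ and $y$ interchanged. Both points lie in $\bigcup\cG$, so both are good, and \eqref{main} follows from Lemma~\ref{good}.

For $k\ge3$, equality would mean that each of $x,y$ lies in just one member of $\cG$. This is impossible, since $|\cG|\ge3$ and every member meets $\{x,y\}$. Our pair is optimal, so every admissible pair satisfies \eqref{main}, strictly if $k\ge3$. This completes the induction.
\end{proof}

\paragraph{Remarks.}
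For $n=k+\ell$, inequality \eqref{main} still holds, being just \eqref{basic}. For $k>\ell$ we used only that $\cF$ is non-empty. So the proof also gives the Frankl--Wang extension \cite[Proposition 1.8]{FW} for $\ell\ge2$, with its equality case.

\begin{thebibliography}{9}

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} (2) 12 (1961), 313--320.

\bibitem{F} P. Frankl, On the maximum of the sum of the sizes of non-trivial cross-intersecting families, \emph{Combinatorica} 44 (2024), 15--35. Numbering and description follow arXiv:2209.01826.

\bibitem{FF} P. Frankl and Z. F\"uredi, Non-trivial intersecting families, \emph{J. Combin. Theory Ser. A} 41 (1986), 150--153.

\bibitem{FT} P. Frankl and N. Tokushige, Some best possible inequalities concerning cross-intersecting families, \emph{J. Combin. Theory Ser. A} 61 (1992), 87--97.

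\bibitem{FW} P. Frankl and J. Wang, Intersecting families with covering number three, arXiv:2207.05487.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} (2) 18 (1967), 369--384.

\bibitem{KZ} A. Kupavskii and D. Zakharov, Regular bipartite graphs and intersecting families, \emph{J. Combin. Theory Ser. A} 155 (2018), 180--189; arXiv:1611.03129.

\bibitem{WZ} J. Wang and H. Zhang, Nontrivial independent sets of bipartite graphs and cross-intersecting families, \emph{J. Combin. Theory Ser. A} 120 (2013), 129--141; arXiv:1101.2257.

\bibitem{Z} H. Zhang, The sum of sizes of nontrivial cross-intersecting families, arXiv:2611.00148.

\end{thebibliography}

\end{document}
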